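\documentclass[a4paper,12pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[citecolor=blue,colorlinks=true,urlcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{question}{Question}

\newcommand{\Ms}{M^{\mathrm{s}}}

\title{Blow-ups and the inducibility of $d$-ary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Czabarka, Dossou-Olory, Sz\'ekely and Wagner proved that the maximum density of a fixed tree in $d$-ary trees with $n$ leaves is within $\mathcal{O}(n^{-1})$ of its inducibility, and that in strictly $d$-ary trees it approaches the same limit with an error of $\mathcal{O}(n^{-1/2})$. We deduce both statements from one inequality, which has a short proof by sampling. The iteration in the original proof is no longer needed, and the constant in the first error term is halved. Moreover, we apply the same inequality to a new construction and improve the second error term to $\mathcal{O}(n^{-1})$. This is best possible, and it answers a question of the same authors.
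\end{abstract}

\maketitle

\section{Introduction}

The inducibility of a small structure is the largest frequency with which it can occur inside a very large one. It is defined as a limit and is seldom known exactly, so one would like to know how well finite examples approximate it. For rooted trees of bounded degree, this is the content of the main theorem of Czabarka, Dossou-Olory, Sz\'ekely and Wagner~\cite{CDSW}. The purpose of this note is to give a shorter proof of that theorem, and then to sharpen it.

\medskip
The notion goes back to Pippenger and Golumbic~\cite{PG}. Given a graph $G$ on $k$ vertices, they considered the largest proportion of $k$-sets of vertices that induce $G$ in a graph on $n$ vertices, and showed that it has a limit as $n\to\infty$. Even small graphs are hard: Hirst~\cite{Hirst} settled two graphs on four vertices, Balogh, Hu, Lidick\'y and Pfender~\cite{BHLP} settled the $5$-cycle, and both papers rely on flag algebras. Lower bounds usually come from \textit{blow-ups}, in which every vertex is replaced by many clones of itself; see for instance~\cite{PG,HHN}. Blow-ups will be our only tool besides averaging.

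\section{Inducibility of Trees}\label{sec:trees}

There are two versions of inducibility for trees. Bubeck and Linial~\cite{BL} counted connected subgraphs with a given number of vertices. We are concerned with the version of Czabarka, Sz\'ekely and Wagner~\cite{CSW}, who counted subtrees induced by sets of leaves of a binary tree in order to study tanglegrams. It was extended to $d$-ary trees in~\cite{CDSW} and to unbounded degrees in~\cite{DWtop}. Numerical bounds for small trees can be found in~\cite{DWsmall,BP}.

\medskip
Fix an integer $d\geq 2$. A rooted tree is \textit{$d$-ary} if every internal vertex has at least $2$ and at most $d$ children, and \textit{strictly $d$-ary} if every internal vertex has exactly $d$. The number of leaves of $T$ is denoted by $|T|$. To \textit{expand} a leaf is to give it $d$ children. The strictly $d$-ary trees are those obtained from a single vertex by repeated expansions, so their numbers of leaves are the integers $n\equiv 1 \pmod{d-1}$. We call these integers \textit{admissible}.

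A \textit{fringe subtree} consists of a vertex and all its descendants. The \textit{branches} at a vertex are the fringe subtrees rooted at its children, and the branches of a tree are those at its root. For a nonempty set $A$ of leaves of $T$, the \textit{induced tree} $T[A]$ is the smallest subtree containing $A$, rooted at the most recent common ancestor of $A$, with all vertices that have only one child suppressed. If $T$ is $d$-ary, then so is $T[A]$.

Throughout, $D$ is a fixed $d$-ary tree with $k\geq 2$ leaves, and $\mathcal{O}$-constants may depend on $d$ and $k$. For $|T|\geq k$, the \textit{density} $\gamma(D,T)$ is the probability that $T[A]$ is isomorphic to $D$ as a rooted tree when $A$ is a uniformly random $k$-set of leaves of $T$. For $n\geq k$, put
\begin{align*}
M_n=\max_{\substack{|T|=n\\ T~\text{$d$-ary}}}\gamma(D,T)
\qquad\text{and}\qquad
\Ms_n=\max_{\substack{|T|=n\\ T~\text{strictly $d$-ary}}}\gamma(D,T)\,,
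\end{align*}
where $n$ is always admissible in the second expression. The \textit{inducibilities} of $D$ in $d$-ary and in strictly $d$-ary trees are
\begin{align*}
I_d(D)=\limsup_{n\to\infty}M_n\qquad\text{and}\qquad i_d(D)=\limsup_{n\to\infty}\Ms_n\,.
\end{align*}
Clearly $i_d(D)\leq I_d(D)$. It is shown in \cite[Theorems~3 and~5, Corollary~6]{CDSW} that $M_n$ is nonincreasing and that
\begin{align}\label{eq:known}
M_n=I_d(D)+\mathcal{O}(n^{-1})\,,\qquad i_d(D)=I_d(D)\,,\qquad \Ms_n=I_d(D)+\mathcal{O}(n^{-1/2})\,.
\end{align}
For $d=2$, the first formula had been conjectured in~\cite{CSW}.

\medskip
The proof in~\cite{CDSW} consists of two separate arguments. For the first formula, one duplicates a leaf that lies in many copies of $D$, iterates this step, and bounds the resulting infinite product; the same method is used in~\cite{DWtop}. For the other two, one builds a strictly $d$-ary blow-up with $n$ leaves of a tree with $\lfloor n^{1/2}\rfloor$ leaves. In Section~\ref{sec:short} we show that the first argument can be dropped. Once the size of the blow-up is allowed to vary independently of the size of the original tree, a single inequality gives all of~\eqref{eq:known}.

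Question~1 of~\cite{CDSW} asks whether the last error term in~\eqref{eq:known} can be improved. Dossou-Olory and Wagner~\cite{DWfurther} conjectured that it is always $\mathcal{O}(n^{-1})$, and verified this for the so-called even trees. As far as we know, the general case has remained open. We prove the conjecture in Section~\ref{sec:strict}. No proof in these two sections relies on an earlier result.

\section{Blow-ups and the Maximum Density}\label{sec:short}

Let $T$ and $S$ be $d$-ary trees. Suppose that $q\geq1$ leaves of $S$ are assigned to each leaf of $T$ as its \textit{clones}, and that no leaf of $S$ is assigned twice. A \textit{lift} of a set $A$ of leaves of $T$ consists of one clone of each element of $A$. We say that $A$ is \textit{faithful} if $S[X]$ is isomorphic to $T[A]$ for every lift $X$ of $A$.

The following lemma is the familiar estimate behind the comparison of sampling with and without replacement; see~\cite{DF}, and~\cite{HS} for a related sampling model on binary trees.

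\begin{lemma}\label{lem:compare}
Let $|T|=m\geq k$ and $|S|=n$, and let $\beta$ be the proportion of $k$-sets of leaves of $T$ that are not faithful. Then
\begin{align*}
|\gamma(D,S)-\gamma(D,T)|\leq \frac{1}{m}\binom{k}{2}+\frac{k(n-qm)}{n}+\beta\,.
\end{align*}
\end{lemma}

\begin{proof}
Let $X$ be a uniformly random $k$-set of leaves of $S$. Two distinct random leaves are clones of the same leaf with probability at most $(q-1)/(n-1)\leq 1/m$, and one random leaf is not a clone at all with probability $(n-qm)/n$. So the first two terms bound the probability that $X$ is not a lift.

If $X$ is a lift, let $A$ be the set that it lifts; otherwise, let $A$ be a uniformly random $k$-set of leaves of $T$. Every $k$-set has $q^k$ lifts, so $A$ is uniformly distributed. The trees $S[X]$ and $T[A]$ are isomorphic unless $X$ is not a lift or $A$ is not faithful.
\end{proof}

We can now prove the theorem of~\cite{CDSW}. The idea of padding a tree and planting subtrees on its old leaves is taken from that paper. So is the averaging that gives monotonicity, which for graphs goes back to~\cite{PG}.

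\begin{theorem}\label{thm:main}
Let $m\geq k$.
\begin{itemize}
\item[(a)] For every $d$-ary tree $T$ with $m$ leaves and every admissible $n\geq (d-1)m$, there is a strictly $d$-ary tree $S$ with $n$ leaves such that
\begin{align*}
|\gamma(D,S)-\gamma(D,T)|\leq \frac{1}{m}\binom{k}{2}+\frac{2dkm}{n}\,.
\end{align*}
\item[(b)] We have $M_{m+1}\leq M_m$ and $0\leq M_m-I_d(D)\leq \frac{1}{m}\binom{k}{2}$.
\item[(c)] We have $i_d(D)=I_d(D)$ and $\Ms_n=I_d(D)+\mathcal{O}(n^{-1/2})$.
\end{itemize}
\end{theorem}

\begin{proof}
Attach new leaves to the internal vertices of $T$ until each of them has $d$ children. There are fewer than $m$ internal vertices, so this adds at most $(d-2)m$ leaves and gives a strictly $d$-ary tree with at most $n$ leaves. Now visit the $m$ old leaves cyclically, each time expanding one leaf of the subtree grown there so far, until the tree has $n$ leaves. Call it $S$.

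The sizes of the $m$ subtrees differ by at most $d-1$. Let $q$ be the smallest size, and take $q$ leaves of each subtree as the clones of the old leaf at its root. Then $n-qm\leq (d-2)m+(d-1)m\leq 2dm$. Every set is faithful, since passing to a lift only lengthens the paths that end in its leaves. Thus (a) follows from Lemma~\ref{lem:compare}.

\medskip
To choose a random $k$-set of leaves in a tree with $m+1$ leaves, we may first delete a random leaf and then choose among the other $m$. Hence $M_{m+1}\leq M_m$, and $M_m$ decreases to $I_d(D)$. Applying (a) to a tree of density $M_m$, we get
\begin{align}\label{eq:sandwich}
M_m-\frac{1}{m}\binom{k}{2}-\frac{2dkm}{n}\leq \Ms_n\leq M_n\,.
\end{align}
Keep $m$ fixed and let $n\to\infty$. This gives
\begin{align*}
M_m-\frac{1}{m}\binom{k}{2}\leq i_d(D)\leq I_d(D)\leq M_m\,,
\end{align*}
which proves (b) and, as $m$ is arbitrary, $i_d(D)=I_d(D)$. Finally, for $n\geq\max(k,d)^2$ we may take $m=\lfloor n^{1/2}\rfloor$ in~\eqref{eq:sandwich}. By (b), both of its outer expressions are then $I_d(D)+\mathcal{O}(n^{-1/2})$.
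\end{proof}

Part (b) is \cite[Theorem~3]{CDSW}, whose proof gives the bound $k(k-1)/m$. Part (a) with $m=\lfloor n^{1/2}\rfloor$ and part (c) are \cite[Theorem~5 and Corollary~6]{CDSW}.

We remark that \cite[Theorem~5]{CDSW}, in which $D$ is fixed, describes its $\mathcal{O}$-constant as depending on $d$ only. The constant produced by the proof there grows with $k$, as ours does, and no bound $C(d)n^{-1/2}$ holds for all $D$ and $n$ at once. Indeed, let $D=T$ be a complete binary tree with $m\geq4$ leaves, so that $\gamma(D,T)=1$. A tree with $m+1$ leaves that contains $D$ has branch sizes $(\frac m2+1,\frac m2)$, $(\frac m2,\frac m2,1)$ or $(m,1)$, so at most $\frac m2+1$ of its $m$-sets of leaves induce $D$. Hence $\gamma(D,S)\leq M_{m+1}\leq 3/5$ whenever $|S|>m$.

\section{The Error Term in Strictly $d$-ary Trees}\label{sec:strict}

The exponent $1/2$ arises because the padding leaves are wasted, so that the blow-up must be large enough to make them negligible. In our next construction the padding leaves serve as clones themselves. A blow-up by the constant factor $d-1$ is then sufficient.

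A \textit{$d$-ary caterpillar} is a strictly $d$-ary tree whose internal vertices form a path starting at the root. These trees are used in \cite[Theorem~2]{CDSW} to imitate binary caterpillars; we use them to imitate an arbitrary tree.

\begin{proposition}\label{prop:linear}
For every $d$-ary tree $T$ with $m\geq k$ leaves, there is a strictly $d$-ary tree $S$ with $(d-1)m+1$ leaves such that
\begin{align*}
|\gamma(D,S)-\gamma(D,T)|\leq \frac{dk^3}{2m}\,.
\end{align*}
\end{proposition}

\begin{proof}
All densities equal $1$ if $k=2$, so let $k\geq 3$. Order the children of each vertex of $T$ from left to right, and write $\ell(B)$ for the leftmost leaf of a fringe subtree $B$. For each such $B$, we recursively define a strictly $d$-ary tree $B^*$ whose leaves are labelled by leaves of $B$.
\begin{itemize}
\item If $B$ is a single leaf, then $B^*$ is a single leaf labelled by it.
\item If $B$ has branches $B_1,\ldots,B_r$ from left to right, take a $d$-ary caterpillar with $r-1$ internal vertices, and replace $r$ of the $d$ children of the lowest one by $B_1^*,\ldots,B_r^*$. The caterpillar has $(r-1)(d-1)+1-r=(r-1)(d-2)$ other leaves. For each $j\in\{2,\ldots,r\}$, label $d-2$ of them by $\ell(B_j)$.
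\end{itemize}
By induction, $\ell(B)$ occurs once as a label in $B^*$, and every other leaf of $B$ occurs $d-1$ times. Let $S$ be the tree whose branches are $T^*$ and $d-1$ single leaves. Label $d-2$ of these by $\ell(T)$ and leave the last one unlabelled; see Figure~\ref{fig:linear}. The clones of a leaf $a$ of $T$ are the leaves labelled $a$. Thus $q=d-1$ and $|S|=qm+1$.

\begin{figure}[htbp]\centering
\begin{tikzpicture}[thick]
\draw (0.7,2)--(1.6,3)--(2.5,2);
\draw (0.1,1)--(0.7,2)--(1.3,1);
\draw (0.7,2)--(0.7,1);
\draw (2.2,1)--(2.5,2)--(2.8,1);
\foreach \x/\y/\t in {0.1/1/1,0.7/1/2,1.3/1/3,2.2/1/4,2.8/1/5}
  {\fill (\x,\y) circle (2.5pt); \node at (\x,\y-0.4) {$\t$};}
\node at (1.6,3.4) {$T$};

\draw[dashed,->] (3.7,2)--(5.1,2);

\draw (8.4,3)--(9.7,4)--(10.6,3);
\draw (9.7,4)--(9.7,3);
\draw (6.6,2)--(8.4,3)--(9.3,2);
\draw (8.4,3)--(8.4,2);
\draw (5.8,1)--(6.6,2)--(7.2,1);
\draw (6.6,2)--(6.6,1);
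\draw (5.2,0)--(5.8,1)--(6.4,0);
\draw (5.8,1)--(5.8,0);
\draw (7.9,1)--(8.4,2)--(8.9,1);
\draw (8.4,2)--(8.4,1);
\foreach \x/\y/\t in {5.2/0/1,5.8/0/2,6.4/0/3,7.9/1/4,8.4/1/5}
  {\fill (\x,\y) circle (2.5pt); \node at (\x,\y-0.4) {$\t$};}
\foreach \x/\y/\t in {6.6/1/2,7.2/1/3,8.9/1/5,9.3/2/4,9.7/3/1}
  {\filldraw[fill=white] (\x,\y) circle (2.5pt); \node at (\x,\y-0.4) {$\t$};}
\filldraw[fill=white] (10.6,3) circle (2.5pt);
\node at (9.7,4.4) {$S$};
\end{tikzpicture}
\caption{The construction for $d=3$. The added leaves are white.}\label{fig:linear}
\end{figure}

For every fringe subtree $B$ of $T$, the tree $B^*$ is a fringe subtree of $S$, and:
\begin{itemize}
\item[(i)] $B^*$ contains no clone of a leaf outside $B$;
\item[(ii)] $B^*$ contains all $d-1$ clones of every leaf of $B$ other than $\ell(B)$;
\item[(iii)] if $B_1,\ldots,B_s$ are branches at one vertex of $T$, then $B_1^*,\ldots,B_s^*$ are branches at one vertex of $S$.
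\end{itemize}
Call a set of leaves of $T$ \textit{good} if it does not contain three distinct leaves $a,b,c$ such that $a$ is the leftmost leaf of a branch at the most recent common ancestor of $b$ and $c$.

\medskip
\textbf{Claim}: Every good set $A$ is faithful.

\medskip
\textit{Proof of the Claim}: We use induction on $|A|$, the case $|A|\leq 2$ being trivial. Let $|A|\geq3$, and let $X$ be a lift of $A$. Let $w$ be the most recent common ancestor of $A$, and let $B_1,\ldots,B_s$ be the branches at $w$ that meet $A$, so that $s\geq2$. Write $A_j=A\cap B_j$, and let $X_j\subseteq X$ be the lift of $A_j$. The branches of $T[A]$ are the trees $T[A_j]$, and each $A_j$ is good and smaller than $A$. It therefore suffices to show that the branches of $S[X]$ are the trees $S[X_j]$.

Suppose that $a\in A_j$ and that $A\setminus\{a\}$ meets at least two branches at $w$. Then $w$ is the most recent common ancestor of two leaves of $A\setminus\{a\}$. As $A$ is good, we have $a\neq\ell(B_j)$, so by (ii) the clones of $a$ lie in $B_j^*$. There are two cases:
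\begin{itemize}
\item This applies to every $a\in A$. Then $X_j$ lies in $B_j^*$ for all $j$, and (iii) gives the assertion.
\item Otherwise, $s=2$ and one part, say $A_2$, is a single leaf. Since $|A_1|\geq 2$, the observation still applies to every leaf of $A_1$, so $X_1$ lies in $B_1^*$. By (i), the single leaf of $X_2$ lies outside $B_1^*$. Hence the branches of $S[X]$ are $S[X_1]$ and this leaf.
\end{itemize}
This proves the claim.

\medskip
In the definition of a good set, each pair $\{b,c\}$ excludes at most $d$ leaves $a$. The proportion of $k$-sets that are not faithful thus satisfies
\begin{align*}
\beta\leq d\binom{m}{2}\binom{m-3}{k-3}\Big/\binom{m}{k}=\frac{dk(k-1)(k-2)}{2(m-2)}\leq\frac{dk^2(k-1)}{2m}\,,
\end{align*}
where the last step uses $k\leq m$. Lemma~\ref{lem:compare} now gives
\begin{equation*}
|\gamma(D,S)-\gamma(D,T)|\leq\frac{k(k-1)}{2m}+\frac{k}{m}+\frac{dk^2(k-1)}{2m}\leq\frac{dk^3}{2m}\,.\qedhere
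\end{equation*}
\end{proof}

\begin{theorem}\label{thm:strict}
For every admissible $n\geq k$, we have
\begin{align*}
-\frac{d^2k^3}{2n}\leq \Ms_n-I_d(D)\leq\frac{1}{n}\binom{k}{2}\,.
\end{align*}
In particular, $\Ms_n=i_d(D)+\mathcal{O}(n^{-1})$.
\end{theorem}

\begin{proof}
The upper bound follows from $\Ms_n\leq M_n$ and Theorem~\ref{thm:main}(b). For the lower bound, write $n=(d-1)m+1$, so that $n\leq dm$. If $m<k$, then $d^2k^3/(2n)\geq1$ and there is nothing to prove. Otherwise, apply Proposition~\ref{prop:linear} to a tree with $m$ leaves and density $M_m\geq I_d(D)$.
\end{proof}

\section{Concluding Comments}

The order $n^{-1}$ cannot be improved in either Theorem~\ref{thm:main}(b) or Theorem~\ref{thm:strict}. Let $3\leq k\leq d$, and let $C_k$ be the star with $k$ leaves. According to \cite[Theorem~1]{CDSW} and its proof, $i_d(C_k)=\frac{d!}{(d-k)!\,(d^k-d)}$, and the complete $d$-ary tree with $n=d^h$ leaves contains $\binom dk\frac{n^k-n}{d^k-d}$ copies of $C_k$. The density of $C_k$ in this tree is therefore
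\begin{align*}
I_d(C_k)\cdot\frac{n^k-n}{n(n-1)\cdots(n-k+1)}=I_d(C_k)\Bigg(1+\frac1n\binom k2+\mathcal{O}(n^{-2})\Bigg)\,.
\end{align*}
Since $I_d(C_k)\to1$ as $d\to\infty$, it also follows that for $k\geq3$ the coefficient $\binom k2$ in our upper bounds is the smallest one that is valid for all $d$.

We have not tried to optimize the constant in the lower bound, which leaves the following question.

\begin{question}
Is there an absolute constant $C$ such that $\Ms_n\geq I_d(D)-Cdk^2/n$ for every $d$, every $d$-ary tree $D$ with $k$ leaves and every admissible $n\geq k$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BHLP}
J.~Balogh, P.~Hu, B.~Lidick\'y and F.~Pfender,
Maximum density of induced 5-cycle is achieved by an iterated blow-up of 5-cycle,
\textit{European J. Combin.} \textbf{52} (2016), 47--58.

\bibitem{BP}
D.~Brosch and D.~Puges,
Getting to the root of the problem: sums of squares for limits of trees,
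arXiv:2404.12838.

\bibitem{BL}
S.~Bubeck and N.~Linial,
On the local profiles of trees,
\textit{J. Graph Theory} \textbf{81} (2016), 109--119.

\bibitem{CDSW}
\'E.~Czabarka, A.~A.~V. Dossou-Olory, L.~A. Sz\'ekely and S.~Wagner,
Inducibility of $d$-ary trees,
\textit{Discrete Math.} \textbf{343} (2020), 111671.
Statement numbers refer to arXiv:1802.03817.

\bibitem{CSW}
\'E.~Czabarka, L.~A. Sz\'ekely and S.~Wagner,
Inducibility in binary trees and crossings in random tanglegrams,
\textit{SIAM J. Discrete Math.} \textbf{31} (2017), 1732--1750.

\bibitem{DF}
P.~Diaconis and D.~Freedman,
Finite exchangeable sequences,
\textit{Ann. Probab.} \textbf{8} (1980), 745--764.

\bibitem{DWtop}
A.~A.~V. Dossou-Olory and S.~Wagner,
Inducibility of topological trees,
arXiv:1802.06696.

\bibitem{DWsmall}
A.~A.~V. Dossou-Olory and S.~Wagner,
On the inducibility of small trees,
\textit{Discrete Math. Theor. Comput. Sci.} \textbf{21}(4) (2019), \#14.

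\bibitem{DWfurther}
A.~A.~V. Dossou-Olory and S.~Wagner,
Further results on the inducibility of $d$-ary trees,
\textit{Australas. J. Combin.} \textbf{81} (2021), 1--24.

\bibitem{HHN}
H.~Hatami, J.~Hirst and S.~Norine,
The inducibility of blow-up graphs,
\textit{J. Combin. Theory Ser. B} \textbf{109} (2014), 196--212.

\bibitem{Hirst}
J.~Hirst,
The inducibility of graphs on four vertices,
\textit{J. Graph Theory} \textbf{75} (2014), 231--243.

\bibitem{HS}
B.~Hollering and S.~Sullivant,
Exchangeable and sampling consistent distributions on rooted binary trees,
arXiv:1902.03321.

\bibitem{PG}
N.~Pippenger and M.~C. Golumbic,
The inducibility of graphs,
\textit{J. Combin. Theory Ser. B} \textbf{19} (1975), 189--203.

\end{thebibliography}

\end{document}
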